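\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notat}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\smin}{s_{\min}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Rect}{\mathrm{Rect}}
\newcommand{\eps}{\varepsilon}

\begin{document}
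\title[The circular law for Toeplitz--Hankel products]{The circular law for Schur--Hadamard products of Toeplitz and Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bM_N(i,j)=N^{-1/2}x_{i-j}y_{i+j}$ be the entrywise product of independent random Toeplitz and Hankel matrices. Mukherjee conjectured that $\bM_N$ obeys the circular law, although it contains only $4N-2$ independent variables. We prove the conjecture for real inputs with finite moments under a weak continuity assumption, which covers the Gaussian case and all bounded densities. Without the continuity assumption, and in particular for random signs, we prove the circular law after a stretched exponentially small perturbation of $O(N^\beta)$ of the inputs, for any $\beta\in(0,1)$. The main ingredient is a lower bound on the least singular value of nearly square shifted blocks. We derive it from an operator norm estimate that resembles Au's principle that repeated entries are harmless when they stay off the grid.
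\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The circular law describes the eigenvalues of a large matrix with i.i.d.\ entries. After the work of Girko \cite{Gir84} and Bai \cite{Bai97}, Tao and Vu proved it under a second moment assumption \cite{TV10}. The law is now known to survive with far less randomness, as in sparse matrices \cite{RT19} and band matrices \cite{Han26a}. Analogous theorems hold for polynomials in independent matrices \cite{Han26b}, whose linearizations use each variable a bounded number of times.

At the level of moments, one can repeat variables much more freely. Popa \cite{Pop18} and Au \cite{Au21} showed that a Wigner matrix can be asymptotically free from a rearrangement of its own entries, and Au isolated the geometric condition that controls the traffic distribution of such a pair. Patterned matrices go further and fill $N^2$ positions with $O(N)$ variables. Bose and Mukherjee found that the entrywise product of symmetric Toeplitz and Hankel matrices obeys the semicircle law \cite{BM14} (see also \cite{BT26}). Mukherjee then proved that the nonsymmetric product converges in $*$-distribution to a circular variable, and conjectured that its eigenvalues obey the circular law \cite[Conjecture 1.1]{Muk20}. In this article, we prove the conjecture under a weak continuity assumption.

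\subsection{Statement of results}

Our assumptions on the inputs are as follows.

\begin{defn}[Toeplitz--Hankel product]\label{defn:model}
Let $(x_a)_{a\in\Z}$ and $(y_b)_{b\in\Z}$ be independent sequences of real random variables such that:
\begin{enumerate}[label=(\roman*)]
\item each sequence is i.i.d., centered, and of unit variance;
\item $x_0$ and $y_0$ have finite moments of all orders.
\end{enumerate}
We write $\bT_{p,q}$ for the $p\times q$ matrix with entries
\[
 \bT_{p,q}(i,j)=x_{i-j}\,y_{i+j},
\]
and we call $\bM_N=N^{-1/2}\bT_{N,N}$ a \emph{Toeplitz--Hankel product}.
\end{defn}

Let $\mu_A$ be the empirical eigenvalue distribution of a square matrix $A$, and let $\mu_{\mathrm{circ}}$ be the uniform distribution on the unit disk. The conjecture asserts that $\mu_{\bM_N}\to\mu_{\mathrm{circ}}$ weakly almost surely. Convergence in $*$-distribution does not imply this, because it gives no control on the very small singular values of $\bM_N-z$. To our knowledge, the conjecture was not known for any choice of input laws.

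The usual way to control these singular values is to fix all rows but one and use the randomness of the remaining row. Here an interior row has no randomness left, since each of its inputs also occurs in a neighboring row. Only the corners behave differently: the variables $y_2,\ldots,y_w$ occur nowhere outside the top left $w\times w$ block. As a first attempt, one can use the fact that the determinant is affine in $y_2$. This bounds the $(1,1)$ entry of the inverse, but it says nothing about singular vectors that are very small near the corner. To exclude such vectors, we must show that the matrix is well conditioned once its first few columns are removed.

For this we use the geometry of the repetitions. Au defines the \emph{grid} of an entry $(j,k)$ of a self-adjoint matrix as the set of positions, other than $(j,k)$ and $(k,j)$, that share an index with it. He shows that if repeated entries stay off the grid, then the only matchings that survive in a trace expansion are those between twin edges, that is, edges with the same endpoints \cite[Lemma 2.1]{Au21}. Applied to the Hermitization $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ of a matrix $A$, the condition takes the following form.

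\begin{defn}\label{defn:grid}
A set of positions in a matrix \emph{stays off the grid} if no two of them lie in the same row or in the same column.
\end{defn}

The positions of any one input in $\bT_{p,q}$ stay off the grid. Some hypothesis of this kind is needed. For example, the matrix $(x_{i-j}y_j)$ also has uncorrelated entries, but a positive proportion of its columns vanish if $y_0$ has an atom at zero.

We measure the continuity of the inputs by
\begin{equation}\label{eq:levy}
 \cL(t)=\pr(|x_0|\le t)+\sup_{c\in\R}\pr(|y_0-c|\le t).
\end{equation}

\begin{thm}\label{thm:circular}
Suppose that, for some $\gamma>0$,
\begin{equation}\label{eq:continuity}
 \cL(t)=O\big(\log^{-\gamma}(1/t)\big)\qquad\text{as } t\downarrow0.
\end{equation}
Then $\mu_{\bM_N}\to\mu_{\mathrm{circ}}$ weakly in probability. If $\gamma>1$, then the convergence holds almost surely. The same statements hold with $x_0$ and $y_0$ interchanged in \eqref{eq:levy}.
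\end{thm}

We deduce this from the next theorem, which needs no continuity assumption. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O_K(N^{-K})$ for every $K$.

\begin{thm}\label{thm:singular}
Fix $\alpha\in(0,1)$. There is a constant $C$ such that the following hold, uniformly in the dimensions $p,q\le N$ and in the deterministic complex matrix $D$ with $\|D\|\le N$.
\begin{enumerate}[label=(\roman*)]
\item\label{part:square} W.o.p., at most $N^\alpha$ singular values of $\bT_{q,q}+D$ lie in $[0,\exp(-\log^C N)]$.
\item\label{part:rect} If $p-q\ge N^\alpha$, then $\smin(\bT_{p,q}+D)\ge\exp(-\log^C N)$ w.o.p.
\item\label{part:least} For every $K$, all $N\ge N_0(\alpha,K)$, and all $t\in(0,1/N]$,
\[
 \pr\big(0<\smin(\bT_{N,N}+D)\le t^{N^\alpha}\big)\le N^\alpha\cL(t)+N^{-K}.
\]
\end{enumerate}
\end{thm}

The proof of \ref{part:least} uses the continuity of very few inputs, and only at a very small scale. We can therefore supply it by hand.

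\begin{cor}\label{cor:smoothed}
Let the inputs be as in Definition \ref{defn:model}, and fix $\beta\in(0,1)$. Form $\widetilde{\bM}_N$ from $\bM_N$ by adding an independent copy of $e^{-N^{1-\beta}}U_N$ to each $x_a$ with $|a|\le N^\beta$ and to each $y_b$ with $|b|\le N^\beta$, where $U_N$ is uniform on $\{1,\ldots,2^{\lceil3\log_2N\rceil}\}$. Then $\mu_{\widetilde{\bM}_N}\to\mu_{\mathrm{circ}}$ weakly almost surely.
\end{cor}

\begin{rem}\label{rem:open}
Mukherjee states the conjecture for all centered inputs of unit variance. We do not prove it in that generality. We keep the moment assumption of his $*$-convergence theorem, and \eqref{eq:continuity} excludes the unperturbed model in which both sequences are random signs. For that model, our proof reduces the conjecture to one estimate: for some $c>0$ and almost every $z$, almost surely $\smin(\bM_N-z)\ge\exp(-N^{1-c})$ for all large $N$. See \eqref{eq:log_tail}.
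\end{rem}

\begin{rem}
By a theorem of \'Sniady \cite{Sni02}, $*$-convergence already gives the circular law after the addition of a suitable vanishing multiple of a Ginibre matrix (see also \cite{GWZ14}). That perturbation brings in $N^2$ new variables and destroys the pattern. The perturbation in Corollary \ref{cor:smoothed} uses $O(N^\beta)$ variables and preserves the pattern.
\end{rem}

\subsection{Examples}

\begin{eg}
If $x_0$ and $y_0$ have bounded densities, then $\cL(t)=O(t)$ and the circular law holds almost surely. This includes the Gaussian model simulated in \cite[Figure 1(a)]{Muk20}. Singular laws are also allowed: for the standardized Cantor distribution, $\cL(t)=O(t^{\log2/\log3})$.
\end{eg}

\begin{eg}
One of the two sequences may be discrete. For instance, Theorem \ref{thm:circular} gives the almost sure circular law for a Gaussian Hankel matrix whose diagonals are multiplied by independent signs. It does the same for a Gaussian Toeplitz matrix whose antidiagonals are multiplied by independent signs.
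\end{eg}

\begin{eg}
One motivation in \cite{Muk20} is to obtain the circular law from $O(N)$ random bits. If both sequences are random signs, then $\widetilde{\bM}_N$ is such a model. It uses $4N+O(N^\beta\log N)$ bits, and every entry of $\sqrt N\,\widetilde{\bM}_N$ is within $O(N^3e^{-N^{1-\beta}})$ of $\pm1$.
\end{eg}

\subsection{Background}

We fix notation and record the four results that we quote. The survey \cite{BC12} gives a general account of the circular law.

\begin{notat}
We write $|v|$ for the Euclidean norm, $\|A\|$ for the operator norm, $\|A\|_2$ for the Hilbert--Schmidt norm, and $\smin(A)=\min_{|v|=1}|Av|$. For a square matrix $A$, let $n(A,t)$ be the number of singular values in $[0,t]$. The vector $v_{\le m}$ is obtained from $v$ by setting the coordinates beyond $m$ to zero, and $v_{>m}=v-v_{\le m}$.

Throughout, $N$ is large, and constants may depend on the input laws and on fixed exponents. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^cY$ w.o.p.\ for every $c>0$. Such statements are uniform in all other parameters, so we may combine polynomially many of them. A deterministic number $t\in(0,1]$ is \emph{moderate} if $\log(1/t)\le(\log N)^{O(1)}$.
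\end{notat}

The inputs with index in $[-2N,2N]$ are $O_\prec(1)$. Hence $\|\bT_{p,q}+D\|\le N^2$ w.o.p.\ in the setting of Theorem \ref{thm:singular}. We also use \emph{stationarity}: a block of consecutive rows and columns of $\bT_{p,q}$, or the transpose of such a block, has the same law as the matrix $\bT_{p',q'}$ of its shape.

Mukherjee's theorem states that $\bM_N$ converges almost surely in $*$-distribution to a circular variable $\mathsf c$ \cite{Muk20}. Thus, for each $z\in\C$, the empirical singular value distribution $\nu_{N,z}$ of $\bM_N-z$ almost surely has bounded second moments and converges weakly to the law $\nu_z$ of $|\mathsf c-z|$. The Brown measure of $\mathsf c$ is $\mu_{\mathrm{circ}}$ \cite[Chapter 11]{MS17}, which means that
\[
 \int\log s\,\nu_z(ds)=\int\log|z-\zeta|\,\mu_{\mathrm{circ}}(d\zeta)=:U(z).
\]

Next, let $A_N$ be random $N\times N$ matrices with $N^{-1}\|A_N\|_2^2$ almost surely bounded. Suppose that, for almost every $z$,
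\begin{equation}\label{eq:girko}
 N^{-1}\log|\det(A_N-z)|\to U(z)
\end{equation}
in probability (resp., almost surely). Then $\mu_{A_N}\to\mu_{\mathrm{circ}}$ in probability (resp., almost surely). This is the replacement principle \cite[Theorem 2.1]{TV10}, with a Ginibre matrix as the comparison.

The last two results concern a vector $\eps$ of independent uniform signs. In both, $c>0$ is an absolute constant. For a deterministic nonzero matrix $R$ and vector $g$,
\begin{equation}\label{eq:small_ball}
 \pr\big(|R\eps+g|<\tfrac12\|R\|_2\big)\le2\exp\big(-c\|R\|_2^2/\|R\|^2\big).
\end{equation}
See \cite[Corollary 2.4]{RV13}, where the estimate is credited to Lata{\l}a et al. The complex case follows by stacking real and imaginary parts. Finally, let $\eps^{(b)}$ be $\eps$ with its $b$th sign flipped. If a real function $f$ satisfies $\sum_b(f(\eps^{(b)})-f(\eps))^2\le\upsilon$ on the whole cube, then \cite[Theorem 5.3]{BLM13}
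\begin{equation}\label{eq:cube}
 \pr\big(f(\eps)>\E f(\eps)+t\big)\le\exp(-ct^2/\upsilon),\qquad t>0.
\end{equation}

We prove parts \ref{part:square} and \ref{part:rect} of Theorem \ref{thm:singular} together, by letting each improve the other. The grid condition shows that a $w\times w$ Toeplitz--Hankel product with an arbitrary shift has $O(w^{19/20})$ small singular values. If square blocks have at most $k$ small singular values, then a net argument shows that slightly more than $k$ extra rows remove all of them. Conversely, if $m$ extra rows suffice, then every almost null vector of a square block is visible in a corner of size $m$, and the first estimate applies to a Schur complement in that corner. Each round multiplies the exponent by about $19/20$.

\section{Proofs of the main results}

\subsection{The small singular values of $\bT_{p,q}+D$}

We begin with the basic consequence of the grid condition. The proof is a simple moment count, similar to the exploration argument in \cite[Lemma 2.1]{Au21}. The bound also follows from the noncommutative Khintchine inequality.

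\begin{lemma}\label{lem:grid}
Let $\Omega_1,\ldots,\Omega_r$ be deterministic matrices of a common size at most $N\times N$, with entries in $[-1,1]$. Suppose that the support of each $\Omega_a$ stays off the grid. If $\xi_1,\ldots,\xi_r$ are independent, real, and centered, with uniformly bounded moments of each order, then $\|\sum_a\xi_a\Omega_a\|\prec\sqrt r$.
\end{lemma}
\begin{proof}
Let $W=\sum_a\xi_a\Omega_a$. Expand $\E\Tr(WW^\intercal)^k$ as a sum over closed walks of length $2k$ with edge labels in $[r]$. A label that occurs only once makes the expectation vanish, which leaves $O_k(r^k)$ label sequences. Once the labels and the initial vertex are chosen, the grid condition leaves at most one choice for each further vertex. Thus $\E\|W\|^{2k}=O_k(Nr^k)$, and Markov's inequality with $k$ large gives the claim.
\end{proof}

For $1\times1$ matrices, Lemma \ref{lem:grid} is a law of large numbers, and we use it in that form too.

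It is convenient to extract a random sign from each $y_b$. Let $y_b',y_b''$ be independent copies of $y_0$ and let $\eps_b$ be a uniform sign, all independent of each other and of $x$. We may realize the Hankel inputs as
\[
 y_b=\frac{y_b'+y_b''}{2}+\eps_b\sigma_b,\qquad \sigma_b=\frac{y_b'-y_b''}{2},\qquad \E\sigma_b^2=\frac12.
\]
Given $w\le N$, define the $w\times w$ matrices
\[
 B_b(i,j)=\sigma_b\,x_{i-j}\,\mathbf 1\{i+j=b\},\qquad 2\le b\le2w.
\]
Then $\bT_{w,w}-\sum_b\eps_bB_b$ does not depend on the signs. The $B_b$ have disjoint supports, and $\|B_b\|\prec1$.

The next lemma describes a single matching of two entries that share a sign. Only twin edges contribute at leading order, and this holds for all choices of the matrices $P$ and $Q$ that represent the rest of the trace. As in \cite{Au21}, the nonzero pseudovariance forces us to treat congruent edges as well as opposing ones.

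\begin{lemma}\label{lem:matching}
Let $w\le N$, and let $\omega_2,\ldots,\omega_{2w}\in[0,1]$ be deterministic. There is a random variable $\Xi\prec\sqrt w$, depending only on $(x,\sigma)$, such that for all complex $w\times w$ matrices $P$ and $Q$,
\begin{align}
 \Big|\sum_b\omega_b\Tr(PB_bQB_b^\intercal)-\frac12\sum_{i,j}\omega_{i+j}P(i,i)Q(j,j)\Big|&\le\Xi\,\|P\|_2\|Q\|_2;\label{eq:opposing}\\
 \Big|\sum_b\omega_b\Tr(PB_bQB_b)\Big|&\le\Xi\,\|P\|_2\|Q\|_2.\label{eq:congruent}
\end{align}
\end{lemma}
\begin{proof}
Extend $P$ and $Q$ by zero outside $[w]^2$. Expanding the traces, each of the two quantities takes the form
\begin{equation}\label{eq:offsets}
 \sum_{|h|<w}\ \sum_{i,j\in[w]}P(i+h,i)\,W_h(i,j)\,Q(j,j-h).
\end{equation}
With $a=i-j$ and $b=i+j$, the coefficients are
\[
 W_h(i,j)=\begin{cases}
 \omega_b\big(\sigma_b^2\,x_ax_{a+2h}-\tfrac12\mathbf 1\{h=0\}\big)&\text{for \eqref{eq:opposing}};\\
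 \omega_b\,\sigma_b^2\,x_ax_{-a-2h}&\text{for \eqref{eq:congruent}}.
 \end{cases}
\]
Different values of $h$ involve different diagonals of $P$ and of $Q$. By Cauchy--Schwarz, \eqref{eq:offsets} is at most $\max_h\|W_h\|\,\|P\|_2\|Q\|_2$ in absolute value. It remains to prove that $\|W_h\|\prec\sqrt w$. When we apply Lemma \ref{lem:grid} to the diagonals of $W_h$, we condition on $\sigma$ and factor out $\max_b\sigma_b^2\prec1$.

Consider \eqref{eq:opposing}. If $h\ne0$, split the indices $a$ according to the parity of $\lfloor a/(2|h|)\rfloor$. In each class the pairs $\{a,a+2h\}$ are disjoint, so the products $x_ax_{a+2h}$ are independent and centered, and Lemma \ref{lem:grid} applies. If $h=0$, write
\[
 \sigma_b^2x_a^2-\tfrac12=\sigma_b^2(x_a^2-1)+(\sigma_b^2-\tfrac12).
\]
Lemma \ref{lem:grid} applies to the diagonals of the first term and to the antidiagonals of the second.

For \eqref{eq:congruent}, the products $x_ax_{-a-2h}$ are independent and centered on each of the ranges $a>-h$ and $a<-h$. The one remaining diagonal $a=-h$ has norm $O_\prec(1)$.
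\end{proof}

Because Lemma \ref{lem:matching} is uniform, we may take $P$ and $Q$ to be resolvents that depend on all of the inputs. We combine it with a discrete form of the usual integration by parts for resolvents (compare \cite{KKP96}). The next lemma places no bound on the shift $Z_0$, which will later be a Schur complement.

\begin{lemma}\label{lem:resolvent}
Fix $c_0>0$. Let $N^{c_0}\le w\le N$ and $w^{-1/10}\le\theta\le1$, and put $\eta=\theta\sqrt w$. For deterministic weights $\omega_b\in[0,1]$, let
\[
 Z=Z_0+\sum_b\omega_b\eps_bB_b,\qquad P=\eta^2(ZZ^*+\eta^2)^{-1},\qquad Q=\eta^2(Z^*Z+\eta^2)^{-1}.
\]
Here the complex $w\times w$ matrix $Z_0$ may depend on all of the randomness except the signs $\eps_b$ with $\omega_b\neq0$. Then w.o.p.
\[
 \Psi:=\frac1{w^2}\sum_{i,j\in[w]}\omega_{i+j}^2P(i,i)Q(j,j)\le5\theta.
\]
\end{lemma}
\begin{proof}
Condition on everything except these signs, and regard $Z$ as a function of real variables $\eps_b$. Every bound below that is written with $\prec$ holds for all values of $\eps$, on an event that depends only on $(x,\sigma)$. Put
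\[
 H=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad
 G=(H-\mathrm i\eta)^{-1}=\frac1\eta\begin{pmatrix}\mathrm iP&R^*\\R&\mathrm iQ\end{pmatrix},\qquad F=\log|\det(H-\mathrm i\eta)|,
\]
where $R=\eta Z^*(ZZ^*+\eta^2)^{-1}$. We have $\|P\|,\|Q\|\le1$, $\|R\|\le\frac12$, and $\|G\|\le\eta^{-1}$. Write $\partial_b=\partial/\partial\eps_b$. From $\partial_bF=\real\Tr(G\,\partial_bH)$ and $\partial_bG=-G(\partial_bH)G$, we obtain
\begin{gather*}
 \partial_bF=\frac{2\omega_b}{\eta}\real\Tr(RB_b),\qquad |\partial_b^3F|\prec\frac{w}{\eta^3},\\
 \partial_b^2F=\frac{2\omega_b^2}{\eta^2}\Big(\Tr(PB_bQB_b^\intercal)-\real\Tr(RB_bRB_b)\Big).
\end{gather*}
Lemma \ref{lem:matching} with the weights $\omega_b^2$ gives
\begin{equation}\label{eq:laplacian}
 \sum_b\partial_b^2F=\frac{w}{\theta^2}\big(\Psi+O_\prec(w^{-1/2})\big).
\end{equation}
Let $Y=Z-Z_0$. The map $(i,j)\mapsto(i-j,i+j)$ is injective, so w.o.p., for every choice of signs,
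\[
 \|Y\|_2^2\le\sum_{|a|<w}x_a^2\sum_{b=2}^{2w}\sigma_b^2\le9w^2.
\]
Consequently,
\begin{equation}\label{eq:radial}
 \Big|\sum_b\eps_b\partial_bF\Big|\le\frac2\eta\|R\|_2\|Y\|_2\le\frac{3w}{\theta}.
\end{equation}
By Taylor's formula,
\[
 F(\eps^{(b)})-F(\eps)=-2\eps_b\partial_bF+2\partial_b^2F+O_\prec(w\eta^{-3}).
\]
The left side has mean zero over the signs. Summing over $b$ and using \eqref{eq:laplacian} and \eqref{eq:radial}, we find that w.o.p.
\[
 \E_\eps\Psi\le3\theta+O_\prec(\theta^{-1}w^{-1/2})\le4\theta.
\]

We now bound the fluctuations of $\Psi$. Since the $B_b$ have disjoint supports, the derivative of $Z$ in any unit direction has Hilbert--Schmidt norm $O_\prec(\sqrt w)$. The corresponding derivatives of $P$ and $Q$ have Hilbert--Schmidt norm $O_\prec(\sqrt w/\eta)=O_\prec(\theta^{-1})$. The diagonal entries of $P$ and $Q$ lie in $[0,1]$, so Cauchy--Schwarz gives $|\nabla\Psi|\prec\theta^{-1}w^{-1/2}$. Moreover, $\|\partial_b^lP\|+\|\partial_b^lQ\|\prec\eta^{-l}$ for $l=1,2$, and hence $|\partial_b^2\Psi|\prec\eta^{-2}$. It follows that
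\[
 \sum_b\big(\Psi(\eps^{(b)})-\Psi(\eps)\big)^2\prec\theta^{-2}w^{-1}+w\eta^{-4}\le2\theta^{-4}w^{-1}.
\]
Since $\theta^6w\ge w^{2/5}$, inequality \eqref{eq:cube} shows that $\Psi\le\E_\eps\Psi+\theta$ w.o.p.
\end{proof}

Take all of the weights equal to $1$. Then $\Psi=w^{-2}(\Tr Q)^2$ and $\Tr Q\ge n(Z,\eta)/2$. So, for $w$ and $\theta$ as in the lemma and any deterministic $D$,
\begin{equation}\label{eq:count}
 n(\bT_{w,w}+D,\theta\sqrt w)\le5\sqrt\theta\,w\qquad\text{w.o.p.}
\end{equation}
In particular, the choice $\theta=w^{-1/10}$ gives
\begin{equation}\label{eq:start}
 n(\bT_{w,w}+D,1)\le5w^{19/20}\qquad\text{w.o.p.}
\end{equation}

Let $\Sq(\alpha)$ and $\Rect(\alpha)$ denote parts \ref{part:square} and \ref{part:rect} of Theorem \ref{thm:singular} for a given exponent $\alpha$. By \eqref{eq:start}, $\Sq(\alpha)$ holds for $\alpha>19/20$, the case $q\le\sqrt N$ being trivial. We first pass from square blocks to rectangular ones.

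\begin{lemma}\label{lem:square_to_rect}
If $0<\alpha<\alpha'<1$, then $\Sq(\alpha)$ implies $\Rect(\alpha')$.
\end{lemma}
\begin{proof}
Let $t_0$ be the moderate threshold in $\Sq(\alpha)$, and set
\[
 \Lambda=N^3/t_0,\qquad L=\lceil3\log N\rceil,\qquad \rho=\tfrac12\Lambda^{-2L}.
\]
Then $\rho$ is moderate. Let $A=\bT_{p,q}+D$ with $w:=p-q\ge N^{\alpha'}$. We claim that w.o.p.
\begin{equation}\label{eq:peel}
 |v_{\le w/2}|\le\Lambda(|Av|+\rho)\qquad\text{for all } v\in\C^q\text{ with }|v|\le1.
\end{equation}

Let $A_0$ be the square matrix formed by the last $q$ rows of $A$. It does not involve the signs $\eps_2,\ldots,\eps_w$, and we condition on everything except these signs. Let $V$ be the span of the right singular vectors of $A_0$ with singular value at most $t_0$. By stationarity and $\Sq(\alpha)$, we may assume that $\dim V\le N^\alpha$. Choose a $\rho$-net $\mathcal V$ of the unit ball of $V$, depending only on $A_0$, with
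\[
 \#(\mathcal V)\le(3/\rho)^{2N^\alpha}=\exp(N^{\alpha+o(1)}).
\]

Fix $u\in\mathcal V$ with $|u_{\le w/2}|\ge\rho$. We look for a cutoff near which the mass of $u$ grows slowly. Put $\lambda=\lceil\log(1/\rho)\rceil$ and $d=\lfloor w/(2\lambda)\rfloor$. For $0\le l\le\lambda$, let
\[
 w_l=\lfloor w/2\rfloor+ld\le w,\qquad m_l=|u_{\le w_l}|.
\]
Since $\rho\le m_0\le m_\lambda\le1$, there is an $l\ge1$ with $m_l\le e\,m_{l-1}$. Regard $u'=u_{\le w_l}$ as a vector in $\C^w$, adding zero coordinates if necessary. Let $R$ be the matrix with columns $B_bu'$ for $2\le b\le w_l$. The first $w$ coordinates of $Au$ have the form $R\eps+g$, where $\eps=(\eps_b)_{2\le b\le w_l}$ and $g$ does not depend on $\eps$.

We estimate $R$ on an event that depends only on $(x,\sigma)$ and is the same for all $u$. W.o.p., we have $\sum_{i\le d}\sigma_{i+j}^2x_{i-j}^2\ge d/4$ for every $j\le w$. Keeping only the terms with $i\le d$ and $j\le w_{l-1}$, we get
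\[
 \|R\|_2^2\ge d\,m_{l-1}^2/4.
\]
Also $RR^*=\sum_{b\le w_l}B_bu'u'^*B_b^\intercal$. Apply \eqref{eq:opposing} with $\omega_b=\mathbf 1\{b\le w_l\}$ and $Q=u'u'^*$, and take the supremum over $\|P\|_2\le1$. Since $\sum_i|P(i,i)|\le\sqrt w$, this gives
\[
 \|RR^*\|_2\prec\sqrt w\,m_l^2.
\]
Let $\Pi$ be the spectral projection of $RR^*$ onto $[0,\,2\|RR^*\|_2^2/\|R\|_2^2]$. The eigenvalues above this interval sum to at most $\|R\|_2^2/2$. Hence $\|\Pi R\|_2^2\ge\|R\|_2^2/2$, and for any fixed $\alpha''\in(\alpha,\alpha')$, w.o.p.
\[
 \frac{\|\Pi R\|_2^2}{\|\Pi R\|^2}\ge\frac{\|R\|_2^4}{4\|RR^*\|_2^2}\ge N^{\alpha''}.
\]
The last step uses $m_l\le e\,m_{l-1}$ and $d^2/w\ge N^{\alpha'-o(1)}$. We also have $\frac12\|\Pi R\|_2\ge m_0$. By \eqref{eq:small_ball}, the conditional probability that $|Au|<m_0$ is at most $2\exp(-cN^{\alpha''})$. A union bound shows that w.o.p.
\[
 |u_{\le w/2}|\le|Au|+\rho\qquad\text{for all }u\in\mathcal V.
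\]
Any $v$ in the unit ball lies within $|A_0v|/t_0\le|Av|/t_0$ of its projection onto $V$. It therefore lies within $|Av|/t_0+\rho$ of $\mathcal V$. As $\|A\|\le N^2$ w.o.p., we conclude that
\[
 |v_{\le w/2}|\le|Av|+\rho+(N^2+1)\big(|Av|/t_0+\rho\big),
\]
which proves \eqref{eq:peel}.

We now iterate. Delete the first $\lfloor w/2\rfloor$ columns of $A$, apply \eqref{eq:peel} to the remaining block with its own larger value of $w$, and continue until no columns are left. Stationarity justifies each application. The value of $w$ grows by a factor of at least $1.4$ at each step, so there are at most $L$ steps. Let $v$ be a unit vector, let $A^{(j)}$ and $v^{(j)}$ be what remains after $j$ deletions, and put $r_j=|A^{(j)}v^{(j)}|+\rho$. The part of $v^{(j)}$ deleted next has norm at most $\Lambda r_j$. Thus $r_{j+1}\le r_j+N^2\Lambda r_j\le\Lambda^2r_j$, and
\[
 1=|v|\le\sum_{j<L}\Lambda^{2j+1}r_0\le\Lambda^{2L}(|Av|+\rho).
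\]
By the choice of $\rho$, this says that $|Av|\ge\rho$.
\end{proof}

For the converse, we use the rectangular bound to locate some of the mass of an almost null vector, as in the no-gaps delocalization argument of Rudelson and Vershynin \cite{RV16}. Assume $\Rect(\alpha)$, let $m=\lceil N^\alpha\rceil$, and let $A=\bT_{q,q}+D$ with $q>m$. By stationarity, there is a moderate $t_0$ such that the following holds w.o.p. Every matrix $A'$ with $\|A'-A\|\le t_0$ satisfies $\|A'\|\le2N^2$ and
\begin{equation}\label{eq:two_sided}
 |A'v|\ge t_0|v|\quad\text{and}\quad|A'^*v|\ge t_0|v|\qquad\text{whenever }v_{\le m}=0.
\end{equation}
For a general $v$, this gives $t_0(|v|-|v_{\le m}|)\le|A'v_{>m}|\le|A'v|+2N^2|v_{\le m}|$, and similarly for $A'^*$. Setting $\lambda=\log(N^3/t_0)$, we deduce that
\begin{equation}\label{eq:no_gaps}
 \min\big(|A'v|,|A'^*v|\big)\le\tfrac12t_0|v|\quad\Longrightarrow\quad\max_{j\le m}|v_j|\ge e^{-\lambda}|v|.
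\end{equation}
Note that $\lambda\le(\log N)^{O(1)}$.

\begin{lemma}\label{lem:rect_to_square}
If $0<\alpha<1$ and $\frac{19}{20}\alpha<\alpha'<1$, then $\Rect(\alpha)$ implies $\Sq(\alpha')$.
\end{lemma}
\begin{proof}
Keep the notation above, and put $w=4m$ and $\delta=e^{-12\lambda}$. The number $\delta$ is moderate, so it suffices to prove that $k:=n(A,\delta)\le N^{\alpha'}$ w.o.p. This is trivial for $q\le N^{\alpha/2}$, and it follows from \eqref{eq:start} for $N^{\alpha/2}<q\le w$. Assume that $q>w$.

We first reduce to the corner. Partition $A$ into blocks, with $A_{11}$ of size $w\times w$. Let $l$ be the least positive integer for which $A_{22}+\delta/l$ is invertible. Put
\[
 A'=A+\delta/l,\qquad S=A'_{11}-A'_{12}(A'_{22})^{-1}A'_{21}.
\]
The signs $\eps_2,\ldots,\eps_w$ occur only in $A_{11}$. Therefore $S-\sum_{b\le w}\eps_bB_b$ does not depend on them.

There is a subspace of dimension $k$ on which $|A'v|\le2\delta|v|$. Project it orthogonally onto the kernel of the last $q-w$ rows of $A'$. By \eqref{eq:two_sided}, these rows form a matrix whose $q-w$ singular values are all at least $t_0$. So the projection moves $v$ by at most $2\delta|v|/t_0\le|v|/2$. Its image $V$ has dimension $k$, and every $v\in V$ satisfies
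\[
 |Sv_{\le w}|=|A'v|\le2\big(2\delta+4N^2\delta/t_0\big)|v|\le e^{-11\lambda}|v|.
\]
Here we identify $v_{\le w}$ with a vector in $\C^w$. By \eqref{eq:no_gaps}, we also have $|v_{\le m}|\ge e^{-\lambda}|v|$.

The available signs fill only the triangle $i+j\le w$, so we reweight the coordinates to move the mass of $V$ toward the corner. Let $\kappa=2\lambda/m$ and $\Delta=\diag(e^{-\kappa j})_{j\in[w]}$. For $v\in V$, the vector $\hat v=\Delta v_{\le w}$ satisfies
\[
 |\hat v|\ge e^{-3\lambda}|v|,\qquad|\hat v_{>2m}|\le e^{-4\lambda}|v|\le e^{-\lambda}|\hat v|,\qquad
 |\Delta^{-1}S\Delta^{-1}\hat v|\le e^{8\lambda}e^{-11\lambda}|v|\le|\hat v|.
\]
Let $\Pi$ be the orthogonal projection onto $\{\hat v:v\in V\}$. It has rank $k$, and
\[
 \|\Delta^{-1}S\Delta^{-1}\Pi\|\le1,\qquad\sum_{j\le2m}\Pi(j,j)\ge k/2.
\]
The same construction for $A'^*$ gives a projection $\Pi'$ with these properties for $S^*$. In particular,
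\begin{equation}\label{eq:triangle}
 k^2/4\le\sum_{i+j\le w}\Pi'(i,i)\Pi(j,j).
\end{equation}

The reweighting respects the Hankel pattern, since $\Delta^{-1}B_b\Delta^{-1}=e^{\kappa b}B_b$. Partition $\{2,\ldots,w\}$ into at most $\kappa w+1\le9\lambda$ intervals $I$ of diameter at most $1/\kappa$. For each $I$, the matrix
\[
 Z=e^{-\kappa\max I}\Delta^{-1}S\Delta^{-1}
\]
has the form required by Lemma \ref{lem:resolvent}, with $\omega_b=e^{\kappa(b-\max I)}\mathbf 1\{b\in I\}$. These weights are at least $1/e$ on $I$. Apply the lemma with $\theta=w^{-1/10}$. Since $\|Z\Pi\|\le1\le\eta$, we have
\[
 \|Q^{-1/2}\Pi\|^2=\|\Pi(1+\eta^{-2}Z^*Z)\Pi\|\le2.
\]
Equivalently, $\Pi\le2Q$ in the positive semidefinite order. Likewise $\Pi'\le2P$. Thus, w.o.p.,
\[
 \sum_{i+j\in I}\Pi'(i,i)\Pi(j,j)\le4e^2w^2\Psi\le20e^2w^{19/10}.
\]
Summing over $I$ and using \eqref{eq:triangle}, we obtain $k=O(\sqrt\lambda\,w^{19/20})$, which is less than $N^{\alpha'}$.
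\end{proof}

Together, Lemmas \ref{lem:square_to_rect} and \ref{lem:rect_to_square} show that $\Sq(\alpha)$ implies $\Sq(\alpha')$ for every $\alpha'>\frac{19}{20}\alpha$. Starting from \eqref{eq:start}, we reach any positive exponent after a number of rounds that does not depend on $N$. One more application of Lemma \ref{lem:square_to_rect} gives $\Rect(\alpha)$ for every $\alpha\in(0,1)$. This proves parts \ref{part:square} and \ref{part:rect} of Theorem \ref{thm:singular}.

\subsection{The least singular value of $\bT_{N,N}+D$}

We now know that the least singular vectors of a nearly singular block have some mass near the corner. We need a single input $y_b$ to which the least singular value is sensitive. The difficulty is that the entries on an antidiagonal could cancel. A Newton polygon argument produces an antidiagonal on which one term dominates.

\begin{lemma}\label{lem:antidiagonal}
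Let $2m\le N$, $\lambda>0$, and $t\in(0,1]$, and put $\Gamma=\log(5N/t)$. Suppose that $t\le|x_a|\le N$ for $|a|\le2m$. Let $u,v\in\C^N$ be unit vectors with $\max_{i\le m}|u_i|\ge e^{-\lambda}$ and $\max_{j\le m}|v_j|\ge e^{-\lambda}$. Then there is a $b\le2m$ such that
\[
 \Big|\sum_{i+j=b}\overline{u_i}\,x_{i-j}\,v_j\Big|\ge\frac t2\exp\big(-2\lambda-2m(\lambda+2m\Gamma)\big).
\]
\end{lemma}
\begin{proof}
For $l\in[2m]$, let $\kappa_l=\lambda+l\Gamma$. Choose $i_l$ to maximize $|u_i|e^{-\kappa_li}$ and $j_l$ to maximize $|v_j|e^{-\kappa_lj}$. Both maxima are at least $e^{-\lambda-\kappa_lm}>e^{-\kappa_l(m+1)}$. Hence $i_l,j_l\le m$ and
\[
 |u_{i_l}|,\ |v_{j_l}|\ge\exp\big(-\lambda-m(\lambda+2m\Gamma)\big).
\]
Comparing the maxima at $\kappa_l$ and $\kappa_{l+1}$ shows that both sequences of indices are nonincreasing. The sum $i_l+j_l$ takes at most $2m-1$ values, so $(i_l,j_l)=(i_{l+1},j_{l+1})$ for some $l$. Call this pair $(i,j)$, and put $b=i+j$.

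For $0<h<j$, maximality at $\kappa_l$ gives $|u_{i+h}|\le e^{\kappa_lh}|u_i|$, while maximality at $\kappa_{l+1}$ gives $|v_{j-h}|\le e^{-\kappa_{l+1}h}|v_j|$. Interchanging $u$ and $v$ handles negative $h$. Thus
\[
 |u_{i+h}v_{j-h}|\le e^{-\Gamma|h|}|u_iv_j|
\]
along the whole antidiagonal. The term $h=0$ of our sum has modulus at least $t|u_iv_j|$. The other terms total at most $2N(e^\Gamma-1)^{-1}|u_iv_j|\le\frac t2|u_iv_j|$.
\end{proof}

To convert this sensitivity into a lower bound, we use logarithmic derivatives. Han controls the inverse of a random pencil by the logarithmic derivatives of its determinant \cite{Han26b}, and determinantal potentials also appear in Nie's matrix anti-concentration inequalities \cite{Nie21}. We differentiate the adjugate as well, which isolates the least singular vectors. This requires the following vector-valued estimate.

\begin{lemma}\label{lem:log_derivative}
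Let $f$ be a polynomial of degree at most $r$ with coefficients in a finite-dimensional complex Hilbert space. For any real random variable $\xi$ and any $t>0$,
\[
 \pr\Big(|f'(\xi)|>\frac rt|f(\xi)|\Big)\le2r\sup_{c\in\R}\pr(|\xi-c|\le t).
\]
\end{lemma}
\begin{proof}
If $f$ is scalar, then the event forces $f\not\equiv0$ and places $\xi$ within $t$ of a root of $f$. This gives the bound without the factor $2$.

In general, let $g$ be an independent standard complex Gaussian vector. For unit vectors $e_1$ and $e_2$, the pair $(|g^*e_1|,|g^*e_2|)$ is exchangeable, so $|g^*e_1|\ge|g^*e_2|$ with probability at least $\frac12$. Also $g^*e_1\ne0$ almost surely. Therefore, at any point where $|f'|>\frac rt|f|$, the scalar polynomial $g^*f$ satisfies the same inequality with probability at least $\frac12$. The claim follows from the scalar case and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}\ref{part:least}]
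Let $A=\bT_{N,N}+D$ and $m=\lceil N^{\alpha/3}\rceil$. By $\Rect(\alpha/3)$, the implication \eqref{eq:no_gaps} holds for $A$ w.o.p. Outside an event of probability at most $5m\cL(t)+O_K(N^{-K-1})$, we also have $t\le|x_a|\le N$ for $|a|\le2m$.

For $2\le b\le2m$, the determinant and the adjugate of $A$ are polynomials of degree at most $2m$ in $y_b$. Apply Lemma \ref{lem:log_derivative} conditionally on the other inputs. Outside an event of probability at most $16m^2\cL(t)$, we have, for all such $b$,
\[
 \Big|\frac{\partial\det A}{\partial y_b}\Big|\le\frac{2m}t|\det A|,\qquad
 \Big\|\frac{\partial\adj A}{\partial y_b}\Big\|_2\le\frac{2m}t\|\adj A\|_2.
\]
The excluded events have total probability at most $N^\alpha\cL(t)+N^{-K}$. We work on their complement and suppose that $s=\smin(A)>0$.

Let $E_b=\partial A/\partial y_b$, so that $E_b(i,j)=x_{i-j}\mathbf 1\{i+j=b\}$. Differentiating $A^{-1}=\adj A/\det A$ gives
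\[
 \|A^{-1}E_bA^{-1}\|_2\le\frac{4m}t\|A^{-1}\|_2\le\frac{4m\sqrt N}{ts}.
\]
Choose unit vectors with $Av=su$ and $A^*u=sv$. Then $v^*A^{-1}E_bA^{-1}u=s^{-2}u^*E_bv$, and so
\[
 s\ge\frac{t}{4m\sqrt N}\max_{b\le2m}|u^*E_bv|.
\]
If $s>t_0/2$, then $s>t^{N^\alpha}$ because $t_0$ is moderate. Otherwise, \eqref{eq:no_gaps} shows that $u$ and $v$ satisfy the hypotheses of Lemma \ref{lem:antidiagonal}. We have $\lambda\le m$ and $\Gamma\le3\log(1/t)$, so the lemma gives $s\ge t^{C_1m^2}$ for an absolute constant $C_1$. Since $m^2=o(N^\alpha)$, we again have $s>t^{N^\alpha}$.
\end{proof}

\begin{rem}\label{rem:used}
Apart from \eqref{eq:no_gaps} and the bound $|x_a|\le N$, this proof uses only the independence of the inputs and the anti-concentration of those with index at most $2m$ in absolute value. It does not need them to be identically distributed.
\end{rem}

\subsection{The eigenvalues of $\bM_N$}

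It remains to verify \eqref{eq:girko}. By Fubini's theorem, almost every $z\in\C$ is almost surely not an eigenvalue of any $\bM_N$. Fix such a $z$, and let $A=\bT_{N,N}-z\sqrt N$. For $\theta_0\in(0,1)$, we have
\begin{equation}\label{eq:split}
 \frac1N\log|\det(\bM_N-z)|=\int\log\max(s,\theta_0)\,\nu_{N,z}(ds)-\int_0^{\theta_0}\nu_{N,z}([0,\theta])\,\frac{d\theta}\theta.
\end{equation}
By Mukherjee's theorem, the first integral converges almost surely to $\int\log\max(s,\theta_0)\,\nu_z(ds)$. This limit decreases to $U(z)$ as $\theta_0\downarrow0$.

We split the second integral into three ranges. Fix a small $\alpha>0$, and let $t_0$ be the moderate threshold in Theorem \ref{thm:singular}\ref{part:square}. Applying \eqref{eq:count} at dyadic values of $\theta$, we see that w.o.p.
\[
 \nu_{N,z}([0,\theta])\le\begin{cases}
 8\sqrt\theta&\text{if }N^{-1/10}\le\theta\le1;\\
 8N^{-1/20}&\text{if }t_0N^{-1/2}<\theta<N^{-1/10};\\
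 N^{\alpha-1}&\text{if }\theta\le t_0N^{-1/2}.
 \end{cases}
\]
The left side vanishes for $\theta<N^{-1/2}\smin(A)$. The middle range contributes $o(1)$ because $t_0$ is moderate. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:log_tail}
 0\le\int_0^{\theta_0}\nu_{N,z}([0,\theta])\,\frac{d\theta}\theta\le16\sqrt{\theta_0}+o(1)+N^{\alpha-1}\log_+\frac1{\smin(A)}.
\end{equation}
So \eqref{eq:girko} holds in probability (resp., almost surely) once the last term tends to zero in the same sense. Up to this point, we have not used \eqref{eq:continuity}.

\begin{proof}[Proof of Theorem \ref{thm:circular}]
Apply Theorem \ref{thm:singular}\ref{part:least} with $t=\exp(-N^{1-3\alpha})$. The last term of \eqref{eq:log_tail} is at most $N^{-\alpha}$ outside an event of probability
\[
 O\big(N^{\alpha-\gamma(1-3\alpha)}+N^{-2}\big).
\]
For sufficiently small $\alpha$, this tends to zero if $\gamma>0$ and is summable if $\gamma>1$. This gives \eqref{eq:girko}, and hence the theorem.

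Suppose instead that \eqref{eq:continuity} holds with $x_0$ and $y_0$ interchanged. Reversing the order of the columns of $\bT_{N,N}$ produces the entries $y_{i-j+N+1}\,x_{i+j-N-1}$. This is a Toeplitz--Hankel product with the two laws interchanged. The reversal preserves both the singular values of $A$ and the norm of the shift, so Theorem \ref{thm:singular}\ref{part:least} gives the same bound on $\smin(A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smoothed}]
Choose $z$ so that $\widetilde A=\sqrt N(\widetilde{\bM}_N-z)$ is almost surely invertible for every $N$, which again excludes only a null set. W.o.p.,
\[
 \|\widetilde A-A\|\le N^5e^{-N^{1-\beta}}.
\]
This is negligible compared with any moderate number. By Weyl's inequality, the singular value distribution of $\widetilde{\bM}_N-z$ has the same limit and bounded second moments. It also obeys the three bounds above with $[0,\theta/2]$ in place of $[0,\theta]$. Hence \eqref{eq:split} and \eqref{eq:log_tail} hold for $\widetilde{\bM}_N$, for $\theta_0<\frac12$ and with a larger constant in place of $16$. The implication \eqref{eq:no_gaps} also holds with $A'=\widetilde A$.

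Take $\alpha<\beta/2$ and $t=\frac13e^{-N^{1-\beta}}$. Each perturbed input falls in a given interval of length $2t$ with probability at most $N^{-3}$. Every input with index at most $2\lceil N^{\alpha/3}\rceil$ in absolute value has been perturbed. By Remark \ref{rem:used}, we have $\smin(\widetilde A)>t^{N^\alpha}$ outside an event of probability $O(N^{-2})$. Almost surely, the last term of \eqref{eq:log_tail} is then $O(N^{2\alpha-\beta})=o(1)$, and \eqref{eq:girko} follows.
\end{proof}

\begin{thebibliography}{Han26b}

\bibitem[Au21]{Au21} B. Au, \emph{Semicircular families of general covariance from Wigner matrices with permuted entries}, arXiv:2106.10611.

\bibitem[Bai97]{Bai97} Z. D. Bai, \emph{Circular law}, Ann. Probab. \textbf{25} (1997), 494--529.

\bibitem[BC12]{BC12} C. Bordenave and D. Chafa\"i, \emph{Around the circular law}, Probab. Surv. \textbf{9} (2012), 1--89.

\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration inequalities: a nonasymptotic theory of independence}, Oxford University Press, 2013.

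\bibitem[BM14]{BM14} A. Bose and S. S. Mukherjee, \emph{Bulk behaviour of Schur--Hadamard products of symmetric random matrices}, arXiv:1402.2207.

\bibitem[BT26]{BT26} D. Banerjee and H. Talukdar, \emph{Semicircular law with a few independent entries in a random matrix}, arXiv:2608.17648.

\bibitem[Gir84]{Gir84} V. L. Girko, \emph{The circular law}, Teor. Veroyatnost. i Primenen. \textbf{29} (1984), 669--679.

\bibitem[GWZ14]{GWZ14} A. Guionnet, P. M. Wood, and O. Zeitouni, \emph{Convergence of the spectral measure of non-normal matrices}, Proc. Amer. Math. Soc. \textbf{142} (2014), 667--679.

\bibitem[Han26a]{Han26a} Y. Han, \emph{The circular law for non-Hermitian random band matrices: optimal bandwidth, periodic profile and discrete law}, arXiv:2609.01295.

\bibitem[Han26b]{Han26b} Y. Han, \emph{Universality of Brown measure convergence for non-Gaussian matrix polynomials with adjoints}, arXiv:2611.20657.

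\bibitem[KKP96]{KKP96} A. M. Khorunzhy, B. A. Khoruzhenko, and L. A. Pastur, \emph{Asymptotic properties of large random matrices with independent entries}, J. Math. Phys. \textbf{37} (1996), 5033--5060.

\bibitem[MS17]{MS17} J. A. Mingo and R. Speicher, \emph{Free probability and random matrices}, Fields Institute Monographs, vol. 35, Springer, 2017.

\bibitem[Muk20]{Muk20} S. S. Mukherjee, \emph{On $*$-convergence of Schur--Hadamard products of independent nonsymmetric random matrices}, arXiv:2008.05916.

\bibitem[Nie21]{Nie21} Z. Nie, \emph{Matrix anti-concentration inequalities with applications}, arXiv:2111.05553.

\bibitem[Pop18]{Pop18} M. Popa, \emph{Asymptotic free independence and entry permutations for Gaussian random matrices}, arXiv:1812.01692.

\bibitem[RT19]{RT19} M. Rudelson and K. Tikhomirov, \emph{The sparse circular law under minimal assumptions}, Geom. Funct. Anal. \textbf{29} (2019), 561--637.

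\bibitem[RV13]{RV13} M. Rudelson and R. Vershynin, \emph{Hanson--Wright inequality and sub-gaussian concentration}, Electron. Commun. Probab. \textbf{18} (2013), no. 82; arXiv:1306.2872.

\bibitem[RV16]{RV16} M. Rudelson and R. Vershynin, \emph{No-gaps delocalization for general random matrices}, Geom. Funct. Anal. \textbf{26} (2016), 1716--1776.

\bibitem[\'Sni02]{Sni02} P. \'Sniady, \emph{Random regularization of Brown spectral measure}, J. Funct. Anal. \textbf{193} (2002), 291--313.

\bibitem[TV10]{TV10} T. Tao and V. Vu, \emph{Random matrices: universality of ESDs and the circular law}, with an appendix by M. Krishnapur, Ann. Probab. \textbf{38} (2010), 2023--2065.

\end{thebibliography}
\end{document}
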